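# Kinetic and thermodynamic fragility as functions of the softness of interactions: solution in the limit of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of three generalized Lennard-Jones liquids, with repulsive exponent $q$ and attractive exponent $p$, found that softening the potential raises the kinetic fragility but lowers the thermodynamic fragility $K_T$. We derive these trends for a continuous family of such potentials in the mean-field limit of large dimension $d$. For $d<p<q\le 3p$ and all densities above an explicit threshold, the dimensionless fragility $K_T/T_K$ increases strictly when either exponent is lowered. The threshold is sharp for steep potentials, where the trend reverses below it. At high density $K_T$ itself decreases with softness, because the Kauzmann temperature $T_K$ does. We also obtain the free energy barrier for cage escape in closed form, without the Adam-Gibbs relation or any fitted activation energy. At high density it gives a normalized steepness index $1-(1-d/q)^2$, which increases with softness. The steepness with respect to density is $2-d/q$, which decreases with softness, as observed in colloids.

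## I. INTRODUCTION

Fragility measures how quickly the relaxation time $\tau$ of a liquid grows near the glass transition temperature $T_g$ [1]. The steepness index $m$ is the slope of $\log\tau$ against $T_g/T$ at $T_g$. We use its normalized form

$$\Theta=\frac{m}{\log(\tau_g/\tau_0)}=\left.\frac{\partial\ln\ln(\tau/\tau_0)}{\partial\ln\beta}\right|_{T_g},\tag{1}$$

where $\beta=1/T$, $\tau_g=\tau(T_g)$, and $\tau_0$ is a microscopic time. A thermodynamic index $K_T$ is defined from the configuration entropy near the Kauzmann temperature [2],

$$TS_c\simeq K_T\,(T/T_K-1).\tag{2}$$

The Adam-Gibbs (AG) relation $\ln(\tau/\tau_0)=A/TS_c$ [3] turns Eq. (2) into a Vogel-Fulcher-Tammann law with kinetic fragility $K_{VFT}=K_T/A$.

Bordat *et al.* [4] simulated generalized Lennard-Jones mixtures with $(q,p)=(12,11)$, $(12,6)$ and $(8,5)$, called models I, II and III. The softer liquids were the more fragile. Sengupta, Vasconcelos, Affouard and Sastry [5] confirmed this at fixed density, but found that $K_T$ decreases with softness. They reconciled the two trends using measured high temperature activation energies, whose model dependence they could explain only in part.

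Parmar, Kundu and Sastry [6] showed that the kinetic trend reverses when density is the control parameter, in agreement with experiments on soft colloids [7]. They too left $A$ unexplained. Simulations of inverse power laws showed no dependence on softness [8], and an elastic model of metallic melts associates steeper repulsion with higher fragility [9]. We know of no microscopic derivation of the sign of the effect.

The limit $d\to\infty$ makes such a derivation possible. Its thermodynamics is known [10] and has been applied to soft and attractive potentials [11–13], although not to this question. Activated escape from cages is much less well understood, even for a tracer among fixed obstacles [14,15].

We obtain two results in this limit. Theorem 1 fixes the sign of the softness dependence of $K_T/T_K$ over a two-parameter region containing all three models. Theorem 2 gives the escape barrier, from which the kinetic trends follow. The physical inputs are the standard ones of mean-field theory and are stated in Sec. III. Everything after them is proved.

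Section II defines the model, and Sec. III the quantities studied. Section IV contains the results and a comparison with published simulations. Section V concludes.

## II. MODEL DETAILS

We consider identical particles in $d$ dimensions with the untruncated potential of Refs. [4,5]. The well depth, the position of the minimum and $k_B$ are set to one. Following Ref. [11], we put $q=ad$ and $p=bd$ with $a>b>1$. In terms of $y=d\ln r$,

$$v(y)=\frac{b\,e^{-ay}-a\,e^{-by}}{a-b},\qquad U(y)=\beta v(y).\tag{3}$$

Models I, II and III correspond to $(a,b)=(4,\tfrac{11}3)$, $(4,2)$ and $(\tfrac83,\tfrac53)$. A potential is *softer* than another if neither exponent is larger and at least one is smaller. We call the region $v>0$ the core and the region $v<0$ the well.

With $V_d$ the volume of the unit ball, the density is written as

$$\rho V_d=d\,\hat\varphi,\qquad \hat\varphi=\tilde\varphi\ln d .$$

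A shell of thickness $dy$ then contains on average $d\hat\varphi\,e^y\,dy$ points of a uniform distribution. Hard spheres of unit diameter have their Kauzmann transition at $\tilde\varphi=1$ [10]. As usual, crystallization is excluded.

We need four integrals over the real line:

$$B=\int(1-e^{-U})\,e^y dy,\qquad I=\int\big[1-(1+U)e^{-U}\big]\,e^y dy,$$

$$C=\int U^2e^{-U}e^y dy,\qquad K=\int(\partial_yU)^2e^{-U}e^y dy .\tag{4}$$

Here $B$ is the reduced second virial coefficient. The liquid is mechanically stable where $B>0$, which includes all sufficiently high temperatures. We have $I=B-\beta\partial_\beta B$ and $C=\beta\partial_\beta I>0$. Since $\partial_y^2U+(a+b)\partial_yU+abU=0$, integration by parts also gives

$$K=(a+b-1)B-ab\,\beta\partial_\beta B .$$

Define

$$t=\Big(\frac{\beta b}{a-b}\Big)^{1/a},\qquad z=\frac ab\,t^{\,a-b}.$$

Then $U=u-zu^{b/a}$ with $u=(te^{-y})^a$. Expanding in $z$ gives the classical series [16]

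$$B=-\frac ta\sum_{j\ge0}\Gamma\Big(\frac{jb-1}a\Big)\frac{z^j}{j!},$$

which converges for all $z$. Its $j$th term is proportional to $\beta^{[1+j(a-b)]/a}$. Therefore $K=t\,\kappa(z)$, with

$$\kappa(z)=\frac1a\sum_{j\ge0}\big[jb(a-b)-(a-1)\big]\,\Gamma\Big(\frac{jb-1}a\Big)\frac{z^j}{j!}.\tag{5}$$

With $\Gamma_0=\Gamma(2-1/a)$ and $\Gamma_1=\Gamma(1+(b-1)/a)$, the leading terms at high temperature are

$$I=t\,[\Gamma_0-\Gamma_1z/a+O(z^2)],\qquad \kappa=a\Gamma_0+(a-b-1)\Gamma_1z+O(z^2).\tag{6}$$

## III. METHODS

### A. The relaxation time

At the densities considered here, each particle vibrates in a Gaussian cage, with variance $\Delta/d^2$ in each coordinate. Mean-field theory [10] determines $\Delta$ as the smallest solution of

$$\frac1\Delta=\hat\varphi\int\frac{(\partial_yG)^2}{G}\,e^y dy,\qquad G(y)=\big\langle e^{-U(y+\Delta+\sqrt{2\Delta}\,Z)}\big\rangle .\tag{7}$$

The average is over a standard Gaussian variable $Z$. At high density $\Delta\to0$ and $G\to e^{-U}$, so the cage stiffness is

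$$k\equiv1/\Delta=\hat\varphi K\,[1+o(1)].$$

We take $\tau$ to be the time a particle needs to leave its cage and move by one diameter. It plays the role of the self-overlap time of Ref. [5]. We compute it from two physical inputs.

*(i) The cavity description* [10,17]. If a tagged particle is removed, its neighbors vibrate independently about Poisson distributed centers $\mathbf X_j$. Holding the tagged particle at $\mathbf x$ therefore costs, in units of $T$, the free energy

$$\Phi(\mathbf x)=\sum_jW\big(y_j(\mathbf x)\big),\qquad W(y)=-\ln\big\langle e^{-U(y+\Delta/2+\sqrt\Delta\,Z)}\big\rangle,\tag{8}$$

where $y_j(\mathbf x)=d\ln|\mathbf x-\mathbf X_j|$. The particle starts in equilibrium at the origin, which weights the centers by $e^{-\Phi(\mathbf 0)}$. They thus form a Poisson process of density $\rho\,e^{-W(d\ln|\mathbf X|)}$.

This description remains self-consistent during an escape. A pushed neighbor typically takes up a free energy $O(\ln d)$, far below the order $d$ needed to distort its cage, and its own escape faces the same barrier.

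*(ii) The Arrhenius-Kramers law.* To leading order $\ln(\tau/\tau_0)=H$, where

$$H=\min_{\text{paths}}\ \max_{\mathbf x\in\text{path}}\Phi(\mathbf x)-\Phi(\mathbf 0)\tag{9}$$

and the paths run from the origin to the unit sphere. We shall find $H\gg d\ln d$, so entropic prefactors as large as $e^{O(d\ln d)}$ do not matter.

A hard sphere version of this model is the rattling Lorentz gas of Ref. [18]. Single-particle barriers and the shoving of neighbors also underlie approximate theories in three dimensions [19,20].

### B. Characteristic temperature scales

The temperature $T_g$ is the highest one at which $\tau$ reaches a prescribed value $\tau_g$, the same for the liquids being compared. The temperature $T_K$ is the zero of $S_c$. All derivatives are taken on the leading large-$d$ expressions.

### C. Configuration entropy

As in Ref. [5], $S_c$ is the total entropy per particle minus the vibrational entropy. Replica theory gives [10]

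$$S_c=\frac d2\Big[\ln\frac d\Delta-\hat\varphi\int(1-G+G\ln G)\,e^y dy\Big]+O(d),$$

and Eq. (7) is its stationarity condition. Ikeda and Zamponi [21] have recently studied a different entropy that allows for hopping within a state. We keep the conventional definition, which is the one measured in Refs. [5,6].

Since $\Delta=O(1/\ln d)$, the leading term is

$$S_c=\tfrac12\,d\ln d\,\big[1-\tilde\varphi I(\beta)\big].$$

The function $I$ increases from $0$ to $\infty$, so $\tilde\varphi I=1$ defines a unique $T_K$. Equation (2) then gives

$$K_T=\tfrac12\,d\ln d\;T_K\,F,\qquad F=\tilde\varphi\,C(\beta_K).\tag{10}$$

Thus $K_T$ is an energy, while $F$ is dimensionless. Up to a factor common to all potentials, $F$ is the configurational heat capacity at $T_K$, a quantity long associated with fragility [22].

## IV. RESULTS AND DISCUSSION

### A. Thermodynamic fragility

**Theorem 1.** *Let $1<b<a\le3b$ and $\tilde\varphi\ge\exp(2/\sqrt{ab})$. Then, at fixed density,*

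$$\partial F/\partial a<0\qquad\text{and}\qquad\partial F/\partial b<0 .$$

The range of exponents is convex, and the threshold decreases as the exponents grow. So of any two potentials in this range, the softer has the larger $F$ at every density above its own threshold.

The difficulty in the proof is that the core and the well contribute with opposite signs. We compare them by an inequality that does not involve the temperature.

Put $x=-y$, so that the core is a half-line $x>x_0>0$. Let $s$ be the exponent being varied and $\bar s$ the other one, and write $\delta=\bar s-s$ and $\lambda=\bar s/s\le3$. In both cases

$$v=(s\,e^{\bar sx}-\bar s\,e^{sx})/\delta .$$

**Lemma 1.** *We have $\partial_sv\ge0$ everywhere. In the core, $\psi=\partial_sv/v$ decreases to a minimum $c_m>0$ at a point $x_m$, and then increases. The function $f_m=\partial_sv-c_mv$ is nonnegative everywhere, and*

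$$\int_{-\infty}^{x_m}v\,f_m\,e^{-x}dx<0.\tag{11}$$

*Proof.* With $D=d/dx$, the potential obeys $(D-s)(D-\bar s)v=0$, $v(0)=-1$ and $Dv(0)=0$. Differentiating in $s$ shows that the functions $f=\partial_sv-cv$, with $c$ constant, are exactly the solutions of

$$(D-s)(D-\bar s)f=\bar s\,e^{sx},\qquad Df(0)=0 .$$

Moreover $c=f(0)$. The solution of the differential equation that has a double zero at $\hat x$ is

$$f=\bar s\,e^{sx}\,\frac{e^{\delta(x-\hat x)}-1-\delta(x-\hat x)}{\delta^2}\ \ge0.\tag{12}$$

It satisfies $Df(0)=0$ exactly when $\zeta=\delta\hat x$ obeys $\lambda(1-e^{-\zeta})=\zeta$.

The root $\zeta=0$ gives $f=\partial_sv$, which is therefore positive for $x\ne0$. The function $R(\zeta)=\zeta/(1-e^{-\zeta})$ increases from $0$ to $\infty$, with $R(0)=1$. Hence there is exactly one other root $\zeta$, and it has the sign of $\delta$. It defines $x_m=\zeta/\delta>0$, the function $f_m$, and $c_m=f_m(0)>0$.

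Since $c_mv(x_m)=\partial_sv(x_m)>0$, the point $x_m$ lies in the core. Every critical point of $\psi$ is a double zero of some $f$, so $x_m$ is the only one in the core. It is a minimum because $f_m\ge0$.

In Eq. (11), $vf_m$ is negative for $x<x_0$ and positive for $x_0<x<x_m$. Replacing $e^{-x}$ by $e^{-x_0}$ therefore increases the integral. From Eq. (12),

$$\int_{-\infty}^{x_m}vf_m\,dx=\frac{s\,e^{2sx_m}}{2(s+\bar s)^2}\,\frac{e^{\zeta}-e^{\zeta_*}}{\delta},\qquad e^{\zeta_*}=\frac{\lambda^2(1+\lambda)}2 .$$

Now $R$ is increasing, $R(\zeta)=\lambda$, and $\zeta_*$ has the sign of $\delta$. The right side is thus negative exactly when

$$\Psi(\lambda)\equiv\zeta_*-\lambda(1-e^{-\zeta_*})=\ln\frac{\lambda^2(1+\lambda)}2-\lambda+\frac2{\lambda(1+\lambda)}>0 .$$

We have $\Psi(1)=0$ and

$$\Psi'(\lambda)=\frac{(\lambda-1)(2+4\lambda-\lambda^3)}{\lambda^2(1+\lambda)^2}.$$

So $\Psi>0$ for $\lambda<1$. For $\lambda>1$, $\Psi$ first rises and then falls, and $\Psi(3)=\ln18-17/6>0$. ∎

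**Lemma 2.** *Under the assumptions of Theorem 1, $\bar u\equiv C^{-1}\int U^3e^{-U}e^y dy$ is positive at $T_K$.*

*Proof.* We first show that $\beta_K<\beta_0\equiv2/e^2$. For $x>0$, the inequality of arithmetic and geometric means gives

$$v+1=ab\sum_{j\ge2}\frac{a^{j-1}-b^{j-1}}{a-b}\,\frac{x^j}{j!}\ \ge\ 1+(x\sqrt{ab}-1)\,e^{x\sqrt{ab}}.$$

Let $x(u)$ be the point of the core where $U=u$. It is concave in $u$, and at $\beta_0$ the last inequality gives $x(2)\le2/\sqrt{ab}$. Keeping only the core and using Jensen's inequality,

$$I(\beta_0)>\int_0^\infty ue^{-u}e^{-x(u)}du\ \ge\ e^{-x(2)}\ \ge\ 1/\tilde\varphi .$$

Hence $\beta_K<\beta_0$.

The integral $\int v^3e^{-\beta v}e^y dy$ decreases with $\beta$, so it suffices to prove that it is positive at $\beta_0$. Rescaling $y$ by $b$ turns the exponents into $(\lambda,1)$, where now $\lambda=a/b\in(1,3]$. It also turns the weight into $e^{y/b}$, which favors the core over the well more than $e^y$ does. It is therefore enough to treat the exponents $(\lambda,1)$ with weight $e^y$.

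*The well.* Since $\partial_sv\ge0$, $v$ is bounded below by its limit $-(1+y)e^{-y}$ at $\lambda=1$. Also $e^{-U}\le e^{\beta_0}$. The well therefore contributes to $\int U^3e^{-U}e^y dy$ a negative amount of size at most

$$\beta_0^3e^{\beta_0}\int_{-1}^\infty(1+y)^3e^{-2y}dy=3e^{\beta_0-4}<0.073 .$$

*The core.* Put $X=e^x$. Then $v=(X^\lambda-\lambda X)/(\lambda-1)$ and $e^y|dy|=dv/Q$, with $Q=\lambda X(v+X)$. Because $v$ is convex in $X$, its tangent at $X=e^{3/\lambda}$ gives

$$v+e^3\ \ge\ \lambda X\,(e^{3\sigma}-1)\frac{1-\sigma}\sigma\ \ge\ 3\lambda X,\qquad\sigma=1-\frac1\lambda\le\frac23 .$$

The last step uses $(1-\sigma)e^{3\sigma}-1-2\sigma\ge0$ on $[0,\frac23]$. That function has a double zero at $0$, is convex and then concave, and equals $(e^2-7)/3>0$ at $\frac23$.

It follows that $Q\le(v+e^3)(4v+e^3)/9$. With $v=u/\beta_0$, the Cauchy-Schwarz inequality bounds the contribution of the core by

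$$\int_0^\infty\frac{u^3e^{-u}}{\beta_0Q}\,du\ \ge\ \frac{4}{\beta_0\int_0^\infty ue^{-u}Q\,du}\ \ge\ \frac{18}{e^2(6+5e+e^2)}>0.090 .$$

The core outweighs the well. ∎

*Proof of Theorem 1.* Let $\dot U$ be the total derivative of $U$ with respect to $s$, including the change of $\beta_K$. Since $I$ is fixed by the density, $\int Ue^{-U}\dot U\,e^y dy=0$. Hence

$$\dot C=\int(2U-U^2)e^{-U}\dot U\,e^y dy=-\int U(U-\bar u)e^{-U}\dot U\,e^y dy .$$

By the definition of $\bar u$, the last integral is unchanged when a multiple of $U$ is added to $\dot U$. For any constant $c$, therefore,

$$\frac{\partial F}{\partial s}=-\tilde\varphi\beta_K\int J\,e^{-x}dx,\qquad J=U(U-\bar u)e^{-U}(\partial_sv-cv).\tag{13}$$

By Lemma 2 there is a point $x_1$ in the core at which $U=\bar u$. Choose $c=\psi(\max\{x_1,x_m\})\ge c_m$, and consider three regions.

1. For $x>x_m$, the factors $U-\bar u$ and $\psi-c$ have the same sign. So $J\ge0$, with strict inequality almost everywhere.
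2. For $x_0<x<x_m$, we claim that $J\ge-\bar uUf_m$. Where $U>\bar u$, we have $c=c_m$ and $J\ge0$. Where $U\le\bar u$, the claim follows from $\partial_sv-cv\le f_m$ and $0\le U(\bar u-U)e^{-U}\le\bar uU$.
3. In the well, $\partial_sv-cv\ge f_m\ge0$ and $U(U-\bar u)e^{-U}\ge-\bar uU>0$. Again $J\ge-\bar uUf_m$.

Adding these and using Eq. (11),

$$\int Je^{-x}dx>-\bar u\beta_K\int_{-\infty}^{x_m}vf_m\,e^{-x}dx>0 .$$

Equation (13) completes the proof. ∎

**The threshold is sharp for steep potentials.** The threshold tends to $\tilde\varphi=1$ as the exponents grow. To see that it cannot be lowered further, fix $\tilde\varphi<1$, take $a=2b$ and let $b\to\infty$.

The core contributes less than $1$ to $I$, and at bounded $\beta$ the well contributes $O(1/b)$. Hence $\beta_K\to\infty$, and the contribution of the core tends to $1$. By Laplace's method, the well contributes an amount $I_w$ of order $\beta^{1/2}e^\beta/b$ to $I$. It contributes asymptotically $\beta I_w$ to $C$ and $-I_w/\beta$ to $B$, while the core contributes at most $2$ to $C$.

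The Kauzmann condition requires $I_w\to1/\tilde\varphi-1$. Thus $\beta_K\simeq\ln b$ and

$$F\simeq(1-\tilde\varphi)\ln b,\qquad B\to1 .$$

In this stable, sticky liquid, fragility grows without bound as the potential is made *steeper*.

**The opposite trend of $K_T$.** As $\tilde\varphi\to\infty$, Eq. (6) gives

$$T_K\simeq\frac b{a-b}\,(\Gamma_0\tilde\varphi)^a,\qquad F=\frac1a-\frac{(a-b)\Gamma_1}{a^2\Gamma_0}\,z+O(z^2).\tag{14}$$

The leading terms express the inverse power law scaling of Ref. [11]. Lowering $a$ reduces $T_KF$ by a power of the density. Lowering $b$ at fixed $a$ reduces it through the factor $b/(a-b)$.

For any pair of potentials, the softer one therefore has the smaller $T_K$ and the smaller $K_T$ at high enough density. In the range of Theorem 1 it nevertheless has the larger $K_T/T_K$. The decrease of $K_T$ reflects a decrease of the temperature scale.

### B. Kinetic fragility

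Let $\Lambda=\hat\varphi t$, so that $k\simeq\Lambda\kappa(z)$.

**Theorem 2.** *Suppose that $z$ stays bounded, $\Lambda=O(\ln d)$ and $\Lambda^{2-1/a}\gg\ln d$. These conditions hold, in particular, at any fixed $\tilde\varphi$ and $T$. Then, with probability tending to one, the barrier of Eq. (9) is*

$$H=[1+o(1)]\;a^{1/a}\,\Gamma(1-1/a)\;d\,\Lambda^{2-1/a}\,\kappa(z)^{1-1/a}.\tag{15}$$

Physically, a particle that has left its cage must push aside the neighbors whose repulsion is comparable to the cage stiffness $k$. There are of order

$$n=d\Lambda k^{-1/a}$$

of them, and each costs of order $k$. Since $n\gg d$, no choice of direction avoids an appreciable fraction of them.

*Proof.* Shift $y$ by $\ln t$, which rescales lengths by an immaterial factor $1+o(1)$. Then $U=e^{-ay}-ze^{-by}$, and the shell measure is $d\Lambda\,e^y dy=n\,e^\eta d\eta$, where $\eta=y+(\ln k)/a$. Below, $M$ denotes constants independent of $d$, and $\epsilon>0$ is small and fixed.

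*Step 1: one neighbor.* At fixed $\eta$, $U/k\to e^{-a\eta}$. Laplace's method in Eq. (8) gives, uniformly for bounded $\eta$,

$$W/k\to w(\eta)=\min_\xi\big[e^{-a(\eta+\xi)}+\xi^2/2\big].$$

We also need bounds valid for all $y$:

$$-M\chi(y)\le W\le[1+o(1)]\,k\,w(\eta),\qquad\chi(y)=\min(1,e^{-by}).\tag{16}$$

The lower bound follows from $e^{-U}\le1+M\chi$. For the upper bound, shift the mean of $\sqrt\Delta Z$ by $\xi$ and apply Jensen's inequality, using $U\le e^{-ay}$.

The minimizing $\xi$ satisfies $e^\eta=(a/\xi)^{1/a}e^{-\xi}$, and $w'=-\xi$. Two integrations by parts give

$$c_a\equiv\int w\,e^\eta d\eta=\int_0^\infty(a/\xi)^{1/a}e^{-\xi}d\xi=a^{1/a}\,\Gamma(1-1/a).$$

We must show that $H\simeq c_ank$. The term $\Phi(\mathbf 0)$ is negligible, since the mean of its absolute value is at most $d\Lambda\int|W|e^{-W}e^y dy=O(d\Lambda)=o(nk)$.

*Step 2: memory of the initial position.* The weight $e^{-W(y_0)}$ of a center with $y_0=d\ln|\mathbf X|$ is bounded. It tends to $1$ as $y_0\to\infty$, and is at most $1+o(1)$ as $y_0\to-\infty$.

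We average this weight over the sphere of fixed $\eta$ about a point $\mathbf x$ with $|\mathbf x|\le1$. The sphere has radius $r\to1$, and on it

$$y_0=y+\frac d2\ln\Big[1+\frac{|\mathbf x|^2+2r|\mathbf x|\cos\theta}{r^2}\Big],$$

where $\sqrt d\cos\theta$ is asymptotically a standard Gaussian.

If $d|\mathbf x|^2$ stays bounded, then $y_0\to-\infty$ in probability. If $d|\mathbf x|^2\to\infty$, then $y_0$ is spread over a diverging range, and falls in any fixed interval with vanishing probability. The average is therefore at most $1+o(1)$, uniformly in $\mathbf x$.

Now let $R_0=(\ln d)/\sqrt d$. For $|\mathbf x|\ge R_0/2$ we have $y_0\to+\infty$ in probability, and the average tends to $1$.

*Step 3: upper bound.* Take a fixed straight path, and mark points on it with spacing $\epsilon/d$. With probability tending to one, no center lies within distance $2/3$ of the path. Between marked points each $y_j$ then changes by at most $3\epsilon$.

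As $w$ is decreasing, $\Phi$ is at most $[1+o(1)]\,k\sum_jw(\eta_j-3\epsilon)$, evaluated at the nearest marked point. By Step 2 and dominated convergence, this Poisson sum has mean at most $[1+o(1)]\,e^{3\epsilon}c_an$.

Its second and fourth cumulants are $O(n)$, so it exceeds its mean by $\epsilon n$ with probability $O(n^{-2})$. There are only $O(d)$ marked points. Hence $H\le[1+O(\epsilon)]\,c_ank$.

*Step 4: lower bound.* Every path crosses the sphere $|\mathbf x|=R_0$, so it suffices to bound $\Phi$ from below on that sphere.

Choose a Lipschitz function $\omega\ge0$ of compact support, with $\omega<w$ and $\bar\omega\equiv\int\omega e^\eta d\eta\ge c_a-\epsilon$. By Step 1, for large $d$,

$$\Phi\ge kS-MN,\qquad S(\mathbf x)=\sum_j\omega(\eta_j),\qquad N(\mathbf x)=\sum_j\chi(y_j).$$

At each point, the mean of $e^N$ is at most $e^{Md\Lambda}$. A displacement of $1/d$ changes $N$ by at most a constant factor, and the unit ball has a $1/d$ net with at most $(3d)^d$ points. A union bound gives $\sup N=O(d\ln d)$, which is $o(nk)$.

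It remains to bound $S$. Let $h=1/\ln d$, and displace $\mathbf x$ by a vector $\mathbf u$ that is uniform in the ball of radius $h/\sqrt d$. Centers closer than $1/2$ contribute nothing to $S$, before or after the displacement. For the others, $y_j$ changes by $O(h)$, with Gaussian tails. Consequently

$$\big\langle\,|\omega(\eta_j(\mathbf x+\mathbf u))-\omega(\eta_j(\mathbf x))|\,\big\rangle_{\mathbf u}\le Mh\,\chi(y_j).$$

For $y_j\le0$ this is the Lipschitz bound. For $y_j>0$, reaching the support of $\omega$ requires a change larger than $y_j+1$, and the Gaussian tail applies. Summing over $j$,

$$\langle S(\mathbf x+\mathbf u)\rangle_{\mathbf u}\le S(\mathbf x)+O(d)=S(\mathbf x)+o(n).$$

Call a point *low* if $S\le(1-\epsilon)\bar\omega n$ there. Suppose that $S(\mathbf x)\le(1-3\epsilon)\bar\omega n$ somewhere on the sphere. By Markov's inequality, at least a fraction $\epsilon$ of the small ball about $\mathbf x$ is then low.

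On the other hand, consider any given point with $R_0/2\le|\mathbf x|\le2R_0$. By Step 2, $S$ has mean $[1+o(1)]\bar\omega n$ there. It is a Poisson sum of bounded nonnegative terms, so the point is low with probability at most $e^{-n/M}$.

Comparing with the expected volume of low points, the supposed event has probability at most

$$\epsilon^{-1}\big(2R_0\sqrt d/h\big)^de^{-n/M}=\exp\big[O(d\ln\ln d)-n/M\big].$$

This vanishes, because $n/d$ is of order $\Lambda^{1-1/a}$, which grows as a power of $\ln d$. Hence $H\ge[1-O(\epsilon)]\,c_ank$. Letting $\epsilon\to0$ proves Eq. (15). ∎

Differentiating Eq. (15) gives the kinetic fragility in closed form:

$$\Theta=\Theta_\infty(a)+\Big(1-\frac1a\Big)\frac{a-b}a\,\frac{z\kappa'(z)}{\kappa(z)},\qquad\Theta_\infty(a)=1-\Big(1-\frac1a\Big)^2.\tag{17}$$

**Corollary.** *Compare a potential $(a_1,b_1)$ with a softer one $(a_2,b_2)$, at the same density and the same $\tau_g$. Let $\ln(\tau_g/\tau_0)=L\,d(\ln d)^{2-1/a_2}$, with $L$ fixed.*

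*(a) Suppose $a_2<a_1$. If $a_2-b_2\ge1$, then $\Theta_2>\Theta_1$ for every density and every $L$. Otherwise, $\Theta_2>\Theta_1$ at sufficiently high density.*

*(b) Suppose $a_2=a_1$. At sufficiently high density, $\Theta_2>\Theta_1$ if $a_1-b_1<1$, and $\Theta_2<\Theta_1$ if $a_1-b_1>1$.*

*Proof.* (a) The stiffer liquid reaches $\tau_g$ when $\Lambda^{2-1/a_1}$ is of order $(\ln d)^{2-1/a_2}$. Theorem 2 applies there, and $t\to0$ because $\Lambda=o(\ln d)$. So $\Theta_1=\Theta_\infty(a_1)<\Theta_\infty(a_2)$.

If $a_2-b_2\ge1$, then for all $j\ge1$

$$jb_2(a_2-b_2)-(a_2-1)\ge(b_2-1)(a_2-b_2-1)\ge0 .$$

All coefficients in Eq. (5) are then nonnegative, and $\Theta_2\ge\Theta_\infty(a_2)$ at every temperature. For arbitrary $b_2$, $\Theta_2\to\Theta_\infty(a_2)$ as $\tilde\varphi\to\infty$.

(b) As $\tilde\varphi\to\infty$, Eq. (15) gives $t_1,t_2\to0$ with $t_2/t_1\to1$. Therefore $z_2=o(z_1)$. By Eqs. (6) and (17), $\Theta_1-\Theta_2$ has the sign of $a_1-b_1-1$. ∎

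Model III has $a-b=1$, and model I has $a-b=\frac13$. So III is more fragile than I and II at all densities, and II is more fragile than I at high density. This is the order found in Refs. [4,5]. Part (b) also predicts a reversal: at high density and fixed $q$, lowering $p$ *reduces* the kinetic fragility once $q-p>d$.

If density is the control parameter, Eq. (15) gives, at every temperature,

$$\frac{\partial\ln\ln(\tau/\tau_0)}{\partial\ln\rho}=2-\frac dq .\tag{18}$$

This decreases with softness. One barrier therefore yields both the trend seen on cooling [4,5] and the opposite trend seen on compression [6,7].

### C. Adam-Gibbs relation and comparison with simulations

The AG relation does not describe the escape time in this limit, since $H$ is finite at $T_K$. A different relation between dynamics and entropy takes its place. The excess entropy per particle is $S_{ex}=-d\hat\varphi I/2$. For $z\to0$, and hence also for pure inverse power laws, Eqs. (6), (14) and (15) give

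$$\ln\frac\tau{\tau_0}=\frac{a^2d}{a-1}\Big(\frac{2|S_{ex}|}d\Big)^{2-1/a},\qquad\Theta=F(2-F).\tag{19}$$

As $F=1/a<1$ in this regime, $\Theta$ increases with $F$. The two dimensionless fragilities move together, and no separate activation energy is needed to connect them.

Table I compares these results with published three-dimensional data. The ratio $K_T/T_K$ appears in Ref. [5] as an extrapolated high temperature entropy, although it is not used there as a fragility. It increases with softness, as does the corresponding ratio formed from the fits of Ref. [6].

**Table I.** Published simulation results, and high-density values from the present theory.

| Quantity | I (12,11) | II (12,6) | III (8,5) |
|---|---|---|---|
| $K_T$ [5] | 0.551 | 0.323 | 0.211 |
| $T_K$ [5] | 0.54 | 0.28 | 0.16 |
| $K_T/T_K$ [5] | 1.01 | 1.14 | 1.35 |
| Same ratio, from the fits of [6] | 0.83 | 1.00 | 1.27 |
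| $K_{VFT}$ on cooling [5] | 0.20 | 0.21 | 0.26 |
| $K_{VFT}$ on compression [6] | 1.97 | 1.48 | 1.18 |
| $F$, Eq. (14) | 1/4 | 1/4 | 3/8 |
| $\Theta$, Eq. (17) | 7/16 | 7/16 | 39/64 |
| Density steepness, Eq. (18) | 7/4 | 7/4 | 13/8 |

The ties between I and II in $F$ and $\Theta$ are broken in the observed direction, by Theorem 1 and the Corollary. The tie in Eq. (18) is not broken at leading order.

Only signs should be compared. The simulated liquids have $T_K$ below the well depth, outside the range of Theorem 1. Also $\Theta_\infty<1$, so escape at high density and large $d$ is sub-Arrhenius, whereas the three-dimensional liquids are super-Arrhenius.

## V. CONCLUSIONS

The dependence of fragility on softness was known from simulations of three potentials, and its explanation relied on a measured activation energy. In the mean-field limit we have derived it for a continuous family of potentials, with no empirical input.

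Above an explicit density, the dimensionless thermodynamic fragility increases strictly as either exponent is lowered. For steep potentials the trend reverses below the hard sphere Kauzmann density. At high density $K_T$ decreases with softness because it contains the factor $T_K$. The closed-form escape barrier gives the observed ordering of kinetic fragilities on cooling, and the opposite dependence on the repulsive exponent under compression.

These results hold for $d\to\infty$ and rest on the mean-field inputs of Sec. III. They are not theorems about three-dimensional liquids. The barrier governs single-particle escape, and collective relaxation near $T_K$ may be slower. We have not computed the activation energy above the onset of caging. The sign of the thermodynamic trend for $1\le\tilde\varphi<\exp(2/\sqrt{ab})$, or for $q>3p$, is not settled by Theorem 1.
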